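\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}

\title{The extremal particle of branching Brownian motion\\ on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the extremal particle of branching Brownian motion on the Sierpi\'nski gasket up to a tight error and find its almost sure fluctuations. The logarithmic correction to the linear speed has no limiting coefficient: it is governed by the binary digit sum of the distance travelled. The associated Fisher--KPP front, by contrast, has Bramson's one-dimensional delay in every direction.
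\end{abstract}

\section{Introduction}

\subsection{Description of the model}

Branching Brownian motion (BBM) on the Sierpi\'nski gasket describes a population which reproduces at a constant rate while it diffuses through a fractal habitat.

Fix $d\ge2$ and a regular simplex of unit side in $\mathbb{R}^d$ with vertices $e_0=0,e_1,\dots,e_d$. Let $F$ be the non-empty compact set with $F=\bigcup_{i=0}^d\frac12(F+e_i)$. The infinite gasket is
\[
\G:=\bigcup_{n\ge0}2^n\big(F\cup(-F)\big).
\]
Its dimension is $d_f=\log_2(d+1)$, and $d=2$ gives the usual triangular gasket. We write $\rho$ for the geodesic distance in $\G$ and put $|x|:=\rho(0,x)$. For $k\in\mathbb{Z}$ the construction divides $\G$ into translates of $\pm2^kF$, called \emph{$k$-cells}. The set of their corners is $V_k$, and two corners of one $k$-cell are \emph{$k$-neighbours}. Each point of $V_k$ has $2d$ of these.

Let $X$ be Brownian motion on $\G$, with law $\bP^x$ when started from $x$. We use the following standard facts (see \cite{BP88} for $d=2$ and \cite{Ku87,Ba98} in general).
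\begin{enumerate}
\item[(B1)] $X$ is a Feller diffusion with a continuous, strictly positive transition density. The process $(\frac12X_{(d+3)t})_{t\ge0}$ is again a Brownian motion on $\G$.
\item[(B2)] A \emph{$k$-step} is the piece of path from a point of $V_k$ until the first visit to a different point of $V_k$. Successive $k$-steps form a simple random walk on $V_k$. Their durations are independent of this walk and are i.i.d.\ copies of $W_k:=(d+3)^kW$, where $W>0$ and time is normalised so that $\bE W=1$.
\item[(B3)] The mean hitting time of $V_0$ is bounded uniformly in the starting point.
\end{enumerate}

The branching process begins with a single particle. Each particle moves as $X$ and splits into two at rate $\beta>0$, independently of all the others.

\subsection{Notation and earlier results}

The law of the branching process started from $x$ is $P^x$, with $P:=P^0$, and its filtration is $(\mathcal{F}_t)_{t\ge0}$. The population at time $t$ is $N_t$, and $u\in N_t$ has position $X^u_t$. We write $\tau(y)$ and $\tau(A)$ for the first time at which some particle visits the point $y$ or the set $A$. Our main objects are
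\[
M_t:=\max_{u\in N_t}|X^u_t|\qquad\text{and}\qquad\tau_r:=\inf\{t:M_t>r\}.
\]
The positive constants $c$ and $C$ may change from line to line. They depend only on $d$, $\beta$ and on parameters that have been fixed beforehand.

The Euclidean picture is well understood. For BBM in $\mathbb{R}^n$, with $v=\theta=\sqrt{2\beta}$,
\begin{equation}\label{euclid}
M_t=vt+\frac{n-4}{2\theta}\log t+O_P(1).
\end{equation}
This is due to Bramson \cite{Br78} for $n=1$ and to Mallein \cite{Ma15a} in general, and the error converges in law \cite{KLZ23}. The Fisher--KPP front is at distance $vt-\frac{n+2}{2\theta}\log t+O(1)$ \cite{Ga82}. In one dimension the almost sure lower and upper limits of $\theta(M_t-vt)/\log t$ are $-\frac32$ and $-\frac12$ \cite{HS09,Ro13}. Hu \cite{Hu15} refined the upper limit to an integral test for branching random walks. Graham, Mytnik and Ryzhik \cite{GMR26} recently extended that test to BBM in $\mathbb{R}^n$, where the upper limit is $\frac{n-2}{2}$. Logarithmic corrections are also known in periodic media \cite{HNRR16,LTZ22} and on regular trees \cite{AMPP26}, and almost sure fluctuations are known for branching at a single catalyst \cite{Bo20}.

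Fisher--KPP fronts on fractals, and on the gasket in particular, have been studied by physicists through approximate equations and simulations \cite{MCF04,CFM04,BCVV12}. Large deviations of a single Brownian motion on the gasket are treated in \cite{BP88,BK00}. We know of no rigorous counterpart of \eqref{euclid}, or of the other results above, on any fractal.

\subsection{The main results}

Let $\varphi(\lambda):=\bE\e^{-\lambda W}$ and
\begin{equation}\label{gamma}
\gamma(\lambda):=-\lim_{k\to\infty}2^{-k}\log\varphi\big((d+3)^k\lambda\big),\qquad\lambda>0.
\end{equation}
This function is familiar from \cite{BP88,BK00}. We check in Section 2 that it is well defined and that $(\beta+\lambda)/\gamma(\lambda)$ has a unique minimiser $\lambda_*$. Put
\[
\theta:=\gamma(\lambda_*),\qquad\mu:=\beta+\lambda_*,\qquad v:=\frac\mu\theta=\min_{\lambda>0}\frac{\beta+\lambda}{\gamma(\lambda)}.
\]
For real $r\ge1$ let $s_2(r)$ be the number of ones in the binary expansion of $\lfloor r\rfloor$, and define
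\[
a(r):=\theta r+\tfrac32\log r-s_2(r)\log d,\qquad m_t:=\sup\big(\{1\}\cup\{r\ge1:a(r)\le\mu t\}\big).
\]
Since $s_2$ is subadditive on the integers, $a$ is increasing up to a bounded error:
\begin{equation}\label{monotone}
a(r+h)\ge a(r)+\tfrac\theta2h-C,\qquad r\ge1,\ h\ge0.
\end{equation}

\begin{Theorem}\label{thm_tight}
For all $r\ge1$, $t\ge0$ and $h\ge0$,
\begin{equation}\label{main_tau}
P\big(|\mu\tau_r-a(r)|>h\big)\le C\e^{-ch}
\end{equation}
and
\begin{equation}\label{main_M}
P\big(|M_t-m_t|>h\big)\le C\e^{-ch}.
\end{equation}
\end{Theorem}

By \eqref{monotone} we have $m_t=r+O(1)$ at $t=a(r)/\mu$. The limit points of $\theta(m_t-vt)/\log t$ therefore fill the interval $[-\frac32,\log_2d-\frac32]$. Thus no expansion of the form \eqref{euclid} holds on the gasket, whatever the coefficient.

\begin{Theorem}\label{thm_as}
We have
\begin{equation}\label{main_limsup}
\limsup_{t\to\infty}\frac{M_t-vt}{\log t}=\frac{d_f-\frac32}{\theta}\qquad P\text{-a.s.}
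\end{equation}
and
\begin{equation}\label{main_liminf}
\liminf_{t\to\infty}\frac{M_t-vt}{\log t}=-\frac{3}{2\theta}\qquad P\text{-a.s.}
\end{equation}
More precisely, almost surely $M_t\ge m_t-C\log\log t$ for all large $t$. Also, for each non-decreasing $f:[1,\infty)\to\mathbb{R}$, almost surely
\begin{equation}\label{main_test}
\limsup_{r\to\infty}\Big(\theta r-\mu\tau_r-\big(d_f-\tfrac32\big)\log r-f(r)\Big)=
\begin{cases}
-\infty&\text{if }\int_1^\infty\e^{-f(r)}\frac{\mathrm{d}r}{r}<\infty,\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
\end{Theorem}

Note that $\log_23>\frac32$. On the triangular gasket the extremal particle is thus logarithmically behind $vt$ with high probability at any given time, and yet logarithmically ahead of $vt$ at arbitrarily large random times.

Finally, let $\mathcal{L}$ be the generator of $X$, and let $U_0:\G\to[0,1]$ be continuous, compactly supported and not identically zero. By McKean's representation \cite{McK75}, the bounded mild solution of $\partial_tU=\mathcal{L}U+\beta U(1-U)$ with initial value $U_0$ is
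\[
U(t,x)=1-E^x\prod_{u\in N_t}\big(1-U_0(X^u_t)\big).
\]

\begin{Theorem}\label{thm_kpp}
For $t\ge0$ and $x\in\G$ put $h=\mu t-\theta|x|-\frac32\log(1+|x|)$. Then
\begin{equation}\label{main_kpp}
U(t,x)\le C\e^{-c|h|}\ \text{ if }h\le0,\qquad 1-U(t,x)\le C\e^{-ch}\ \text{ if }h\ge0.
\end{equation}
In particular, for each $\epsilon\in(0,\frac12)$, all points with $\epsilon\le U(t,x)\le1-\epsilon$ satisfy $|x|=vt-\frac{3}{2\theta}\log t+O(1)$ as $t\to\infty$.
\end{Theorem}

We do not address convergence in law in Theorem \ref{thm_tight}, nor the best constant in front of $\log\log t$.

\subsection{Outline of the paper}

The picture behind the proofs is that each distant vertex is reached as it would be on the line, and that distinct vertices offer essentially separate chances. The ball of integer radius $r$ has $2d^{s_2(r)}$ exits, which explains \eqref{main_tau}. It contains of order $r^{d_f}$ vertices, which explains \eqref{main_limsup}.

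The main obstacle is that $|X_t|$ is not a Markov process and $\G$ has no translation invariance. In Section 2 we construct a single random walk with i.i.d.\ increments whose law dominates the crossing times of all scales, and we collect the estimates needed to use it. Subsections 3.1 and 3.2 give upper and lower bounds for the probability of reaching a set of targets by given deadlines. Theorems \ref{thm_tight} and \ref{thm_kpp} are deduced in Subsection 3.3, and Theorem \ref{thm_as} in Subsections 3.4 and 3.5.

\section{Preliminaries}

We begin with some elementary geometry. Distinct $k$-cells can meet only at a corner, and each point of $V_k$ lies in exactly two $k$-cells. If $p$ is a corner of a $k$-cell, then on that cell $\rho(p,\cdot)$ is the affine function equal to $0$ at $p$ and to $2^k$ at the other corners. The only geodesic between two $k$-neighbours is the straight segment, which we call a \emph{$k$-edge}. Hence any geodesic is a concatenation of $k$-edges between its first and last visits to $V_k$. A ball of radius $R$ contains at most $C(1+R)^{d_f}$ points of $V_0$.

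The corner of a cell that is nearest to $0$ is its \emph{top}. At the other corners $|\cdot|$ attains its maximum over the cell. The tops of the $0$-cells are the points
\begin{equation}\label{address}
y=\pm\sum_{l\ge0}2^le_{i_l},\qquad\text{for which}\qquad|y|=\sum_{l\ge0}2^l\1_{\{i_l\ne0\}}.
\end{equation}
Here $i_l\in\{0,\dots,d\}$ vanishes for large $l$, and different sequences give different points. So for an integer $r\ge1$ the set $O_r$ of tops of $0$-cells with $|y|=r$ has $2d^{s_2(r)}$ elements. It separates $\{|x|<r\}$ from $\{|x|>r\}$. Brownian motion started in $O_r$ enters the latter set at once, by (B2) with $k\to-\infty$ and Blumenthal's law. Therefore
\begin{equation}\label{exits}
\tau_r=\tau(O_r)\qquad P\text{-a.s.},\qquad r\in\mathbb{N}.
\end{equation}

Let $T$ be a stopping time for $X$. A \emph{line} is an ancestral path of the branching process stopped at $T$. The next lemma is a standard form of the spine decomposition (see \cite{Ch91} for stopping lines).

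\begin{Lemma}[Many-to-one lemma]\label{many_to_one}
Let $\mathcal{E}\subseteq\{T<\infty\}$ be determined by the path up to $T$. Suppose that a subtree born at time $t$ and position $w$ has a certain property with probability $\pi(t,w)$. Then the expected number of lines that belong to $\mathcal{E}$, and from which no subtree with this property branches off before $T$, is
\[
\bE^x\Big[\exp\Big(\beta T-2\beta\int_0^T\pi(t,X_t)\,\mathrm{d}t\Big);\,\mathcal{E}\Big].
\]
In particular, the expected number of lines in $\mathcal{E}$ is $\bE^x[\e^{\beta T};\mathcal{E}]$.
\end{Lemma}

\begin{proof}
Given the path, branching times $t_1<\dots<t_n<T$ have density $\beta^n\e^{-\beta T}$. There are $2^n$ choices of children, and the discarded subtrees all lack the property with probability $\prod_i(1-\pi(t_i,X_{t_i}))$. Integrate over the $t_i$ and sum over $n$.
\end{proof}

By (B2), the probability that a $k$-step ends at a prescribed neighbour and lasts for a time in $\mathrm{d}t$ is $\nu_k(\mathrm{d}t):=\frac1{2d}\bP(W_k\in\mathrm{d}t)$. For $\lambda>0$ we write
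\[
z_k=z_k(\lambda):=\int\e^{-\lambda t}\nu_k(\mathrm{d}t),\qquad\varepsilon_k=\varepsilon_k(\lambda):=\e^{-2^k\gamma(\lambda)}.
\]
The following comparison underlies everything else.

\begin{Proposition}\label{walk}
There is a random walk $(S_j)_{j\ge0}$ with i.i.d.\ positive non-degenerate increments such that, for every $k\ge0$,
\begin{equation}\label{decomposition}
S_{2^k}\stackrel{d}{=}W_k+R_k,
\end{equation}
where $R_k\ge0$ is independent of $W_k$ and $\bP(R_k=0)=\frac1{2d}$. In particular
\begin{equation}\label{domination}
\nu_k(\cdot)\le\bP(S_{2^k}\in\cdot).
\end{equation}
Moreover, the limit \eqref{gamma} exists, $\bE\e^{-\lambda S_1}=\e^{-\gamma(\lambda)}$, and
\begin{equation}\label{z_eps}
1\le\varepsilon_k/z_k=2d\,\bE\e^{-\lambda R_k}\le1+4d^2\varepsilon_k.
\end{equation}
\end{Proposition}

\begin{proof}
A $(k+1)$-step from $p$ consists of a random number $Z$ of $k$-steps. Let $q$, $q_1$ and $q_2$ be the generating functions of the number of $k$-steps still needed from $p$, from a $k$-neighbour of $p$, and from any other point of $V_k\setminus V_{k+1}$ in the two $(k+1)$-cells at $p$. Then
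\[
q=zq_1,\qquad2d\,q_1=z\big(1+q+(d-1)(q_1+q_2)\big),\qquad d\,q_2=z\big(1+q_1+(d-2)q_2\big).
\]
Solving gives the well-known formula
\[
q(z)=\frac{z^2}{2d-3(d-1)z+(d-2)z^2}=\frac{z^2}{2d(1-\alpha z)(1-\alpha'z)}.
\]
Here $\alpha,\alpha'$ are the roots of $2dx^2-3(d-1)x+d-2$. Its discriminant is $d^2-2d+9>0$, and both roots lie in $[0,1)$. So $Z-2$ is a sum of two independent geometric variables, one of which vanishes if $d=2$. It is therefore compound Poisson, with total rate $\log2d$. It follows that
\begin{equation}\label{recursion}
W_{k+1}\stackrel{d}{=}W_k+W_k'+Y_k(1),
\end{equation}
with independent summands. Here $W_k'$ is a copy of $W_k$, and $Y_k$ is a compound Poisson process of rate $\log2d$ whose jumps are sums of one or more independent copies of $W_k$.

Take the processes $Y_l$ and copies $W^{(i)}$ of $W$ all independent, and set
\[
S_j:=\sum_{i=1}^jW^{(i)}+\sum_{l\ge0}Y_l\big(j2^{-l-1}\big).
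\]
The second sum contains finitely many jumps, and $S$ has i.i.d.\ increments. Let $j=2^k$. By \eqref{recursion} and induction, the first sum together with the terms $l<k$ has the law of $W_k$. The remainder $R_k:=\sum_{l\ge k}Y_l(2^{k-l-1})$ vanishes with probability $\frac1{2d}$, since $\sum_{l\ge k}2^{k-l-1}=1$. This proves \eqref{decomposition} and \eqref{domination}.

When $R_k$ is non-zero it contains a copy of some $W_l$ with $l\ge k$. Hence $\frac1{2d}\le\bE\e^{-\lambda R_k}\le\frac1{2d}+2dz_k$. The remaining claims follow from $(\bE\e^{-\lambda S_1})^{2^k}=2dz_k\,\bE\e^{-\lambda R_k}$.
\end{proof}

So $\gamma$ is smooth, increasing and strictly concave. By \eqref{gamma},
\begin{equation}\label{gamma_scaling}
\gamma\big((d+3)\lambda\big)=2\gamma(\lambda),
\end{equation}
and hence $(\beta+\lambda)/\gamma(\lambda)$ tends to infinity as $\lambda\to0$ and as $\lambda\to\infty$. As $\gamma-(\beta+\lambda)\gamma'$ is strictly increasing, the minimiser $\lambda_*$ is unique, and $\gamma'(\lambda_*)=\theta/\mu$. Let $Q$ be the law of $S$ after each increment is tilted by the density $\e^{\theta-\lambda_*S_1}$. Under $Q$,
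\[
\xi_j:=\mu S_j-\theta j
\]
is a centred non-degenerate random walk with all moments finite. It also satisfies
\begin{equation}\label{down}
\xi_{j+1}\ge\xi_j-\theta.
\end{equation}

We quote three facts from the appendix of \cite{AS10}. They hold for every centred random walk with finite positive variance, and so for both $\xi$ and $-\xi$. First, for $n\ge1$, $h\ge0$ and any interval $I$,
\begin{equation}\label{known}
Q(\xi_n\in I)\le\frac{C(1+|I|)}{\sqrt n},\qquad Q\Big(\min_{j\le n}\xi_j\ge-h\Big)\le\frac{C(1+h)}{\sqrt n}.
\end{equation}
Also, there is a $C$ such that for every sequence $0\le b_n=O(\sqrt n)$,
\begin{equation}\label{known2}
\liminf_{n\to\infty}n^{3/2}Q\Big(\min_{j\le n}\xi_j\ge0,\ \min_{n<j\le2n}\xi_j\ge b_n,\ \xi_{2n}\le b_n+C\Big)>0.
\end{equation}
We need versions with curved barriers. Estimates of this kind are well known \cite{PP95,AS14,Ma15b}, and we include proofs of the exact forms used here.

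\begin{Proposition}\label{ballot}
(i) For $0\le m\le n/3$, $h,h'\ge0$ and any interval $I$,
\begin{multline}\label{ballot_upper}
Q\big(\xi_j\ge-h-j^{1/5}\text{ and }\xi_n-\xi_{n-j}\le h'+j^{1/5}\text{ for all }j\le m,\ \xi_n\in I\big)\\
\le C(1+h)(1+h')(1+|I|)(1+m)^{-3/2}.
\end{multline}
(ii) Write $\kappa(j):=\min(j,n-j)$. For each $C_1$ there is a $J_0$ such that, for all large $n$ and $|b|\le C_1\log n$,
\begin{equation}\label{ballot_lower}
Q\big(\xi_j\ge b\1_{\{j>n/2\}}+\kappa(j)^{1/7}-J_0\text{ for all }j\le n,\ \xi_n\le b+J_0\big)\ge cn^{-3/2}.
\end{equation}
\end{Proposition}

\begin{proof}
(i) Let $\sigma$ be the first $j$ with $\xi_j<-h-j^{1/5}$. By \eqref{known}, $Q(\sigma>j)\le C(1+h)j^{-3/10}$, and so $E_Q\sigma^{1/5}\le C(1+h)$. The variable $\sup_j(|\xi_j-\xi_{j-1}|-j^{1/5})_+$ is integrable, whence $E_Q|\xi_\sigma|\le C(1+h)$. Optional stopping gives $E_Q[\xi_j;\sigma>j]\le C(1+h)$. By the Markov property and \eqref{known},
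\[
Q(\sigma>2j)\le Cj^{-1/2}E_Q\big[1+h+(2j)^{1/5}+\xi_j;\,\sigma>j\big]\le C(1+h)j^{-1/2}.
\]
The same holds for $-\xi$. Apply these bounds to the first and the last $\lfloor m\rfloor$ increments, and the first bound in \eqref{known} to the increments in between.

(ii) First omit the term $\kappa(j)^{1/7}$. The resulting bound holds with some constant $J_1$ in place of $J_0$. For $b\ge0$ and even $n$ it is \eqref{known2}, and for odd $n$ we append a bounded step. For $b<0$ we apply the case $b\ge0$ to the reversed walk $\xi_{n-j}-\xi_n$, using \eqref{down} at the middle index. Call this event $\mathcal{B}$.

Fix $j$ with $k:=\kappa(j)\ge1$, and suppose that $\mathcal{B}$ occurs and $\xi_j\le b\1_{\{j>n/2\}}+k^{1/7}$. We apply \eqref{ballot_upper} on $[0,j]$ and then, given $\xi_j$, on $[j,n]$. We take $m=k/3$ on the shorter of these intervals and $m=n/8$ on the longer. On $[0,j]$ we may take $h\le C$ and $h',|I|\le Ck^{1/7}$. On $[j,n]$ we may take $h\le Ck^{1/7}$ and $h',|I|\le C$. The jump of the barrier at $n/2$ matters only if $k\ge3n/8$, and then $|b|\le k^{1/7}$ for large $n$. The probability in question is thus at most $Ck^{3/7-3/2}n^{-3/2}$.

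This is summable in $k$. For a large fixed $k_0$, the indices with $\kappa(j)\ge k_0$ therefore remove at most half of $Q(\mathcal{B})$. Take $J_0=J_1+k_0^{1/7}$.
\end{proof}

For $x,y\in V_0$ let $\Gamma_\lambda(x,y)$ be the sum of $z_0^{\,n}$ over all paths of $0$-neighbours from $x$ to $y$, where $n$ is the number of steps. This function is symmetric. It bounds $\bE^x\e^{-\lambda T_y}$ from above, where $T_y$ is the hitting time of $y$ by $X$. It is essential for us that the next estimate loses no power of the distance.

\begin{Proposition}\label{green}
Fix $\lambda$ with $\gamma=\gamma(\lambda)\ge\log4d$. Then $\Gamma_\lambda(x,y)\le C\e^{-\gamma\rho(x,y)}$ for all $x,y\in V_0$.
\end{Proposition}

\begin{proof}
We have $2dz_k\le2d\varepsilon_k\le\frac12$ for all $k\ge0$, and in particular $\Gamma_\lambda\le2$. Let $p$ be a corner of an $n$-cell $\Delta$, let $T$ be the hitting time of $V_n$, and put $H_p(w):=\bE^w[\e^{-\lambda T};X_T=p]$. We first show that
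\begin{equation}\label{harmonic}
g(w):=\e^{\gamma\rho(p,w)}H_p(w)\le C,\qquad w\in\Delta\cap V_0.
\end{equation}
Let $B_k$ be the maximum of $g$ over all corners of the $k$-cells in $\Delta$. Let $A_k$ be the maximum when only the corner of each $k$-cell nearest to $p$ is counted. Then $A_n=B_n=1$.

Take a $(k+1)$-cell in $\Delta$ with corners $p_0,\dots,p_d$, of which $p_0$ is nearest to $p$, and let $w$ be the midpoint of one of its edges. Paths of two or more $k$-steps from $w$ have total weight at most $\sum_{i\ge2}(2d\varepsilon_k)^i\le8d^2\varepsilon_k^2$. Hence
\[
H_p(w)\le\sum_{i=0}^d\big(\varepsilon_k\1_{\{p_i\text{ is a $k$-neighbour of }w\}}+8d^2\varepsilon_k^2\big)H_p(p_i).
\]
For $i\ge1$ we have $\rho(p,p_i)=\rho(p,p_0)+2^{k+1}$. If $w$ is a $k$-neighbour of $p_0$, then $\rho(p,w)=\rho(p,p_0)+2^k$ and so $g(w)\le A_{k+1}+C_0\varepsilon_kB_{k+1}$. Otherwise $\rho(p,w)=\rho(p,p_0)+2^{k+1}$ and $g(w)\le C_0A_{k+1}+C_0\varepsilon_kB_{k+1}$. Here $C_0\ge1$ depends only on $d$. Midpoints of the second kind are not counted in $A_k$. Therefore
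\[
\max(C_0A_k,B_k)\le(1+C_0^2\varepsilon_k)\max(C_0A_{k+1},B_{k+1}),
\]
and \eqref{harmonic} follows since $\sum_k\varepsilon_k<\infty$.

Now let $r=\rho(x,y)$. We may assume that $r\ge4$, and we choose $n$ with $2^n\le r/4<2^{n+1}$. Every path from $x$ to $y$ meets $V_n$, so by the Markov property and symmetry
\[
\Gamma_\lambda(x,y)=\sum_{p,p'}H_p(x)\,\Gamma_\lambda(p,p')\,H_{p'}(y).
\]
The sum is over the corners $p$ of an $n$-cell containing $x$ and the corners $p'$ of one containing $y$. The integer $i_0=2^{-n}\rho(p,p')$ is at most $10$. Decomposing into $n$-steps up to the first visit to $p'$ gives
\[
\Gamma_\lambda(p,p')\le2\sum_{i\ge i_0}(2d\varepsilon_n)^i\le C\e^{-\gamma\rho(p,p')}.
\]
The result follows from \eqref{harmonic} and the triangle inequality.
\end{proof}

Our last preliminary describes an arbitrary path by steps that shrink as the target is approached. Let $p\in V_n$ and $y\in V_0$, where $n\ge0$ and $\rho(p,y)\le2^{8n}$. A \emph{route} from $p$ to $y$ is a finite sequence $\omega=(w_0,\dots,w_m)$ with $w_0=p$ and $w_m=y$, in which $w_{i+1}$ is a $k_i$-neighbour of $w_i$ and
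\[
k_i:=\max\Big\{k\ge0:2^{8k}\le\max\big(1,\min_{j\le i}\rho(w_j,y)\big)\Big\}.
\]
Its length is $L(\omega):=\sum_{i<m}2^{k_i}\ge\rho(p,y)$. The levels $k_i$ do not increase, and a step of level $k_i\ge1$ cannot reach $y$. So every path of $0$-neighbours from $p$ to $y$ is cut in exactly one way into complete steps of levels $k_0,k_1,\dots$, and thereby determines a route.

\begin{Proposition}\label{routes}
There are constants $\theta_0\ge\log4d$ and $C$, depending only on $d$, such that for all $p$ and $y$ as above
\[
\sum_\omega\e^{-\theta_0(L(\omega)-\rho(p,y))}\le C.
\]
\end{Proposition}

\begin{proof}
Choose $\lambda$ with $\gamma=\gamma(\lambda)=\log4d$. The unique decomposition just described gives $\sum_\omega\prod_iz_{k_i}=\Gamma_\lambda(p,y)$. Write $\chi=L(\omega)-\rho(p,y)$. The first step of level $k$ starts within distance $2^{8k+8}$ of $y$, so the length that remains is at most $2^{8k+8}+\chi$. This also bounds the number of steps of level $k$. By \eqref{z_eps},
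\[
\e^{-\gamma L(\omega)}=\prod_i\varepsilon_{k_i}\le\exp\Big(4d^2\sum_k(2^{8k+8}+\chi)\varepsilon_k\Big)\prod_iz_{k_i}\le\e^{C'(1+\chi)}\prod_iz_{k_i}.
\]
Proposition \ref{green} now gives the claim with $\theta_0=\gamma+C'$.
\end{proof}

\section{Proof of the main results}

It is enough to treat large $\beta$. Indeed, by (B1), shrinking space by $2^k$ and speeding up time by $(d+3)^k$ produces a BBM of rate $(d+3)^k\beta$. By \eqref{gamma_scaling} this multiplies $\theta$ by $2^k$ and $\mu$ by $(d+3)^k$. The products $\theta r$ and $\mu t$ are thus unchanged, while $\log r$ and $s_2(r)$ change by bounded amounts. By \eqref{monotone}, $m_t$ is rescaled up to a bounded error. So all three theorems are unaffected, and from now on we assume that
\begin{equation}\label{large_beta}
\theta\ge\theta_0+1\qquad\text{and}\qquad\beta>\log2d.
\end{equation}
Unless another argument is shown, $z_k$ and $\varepsilon_k$ are evaluated at $\lambda_*$.

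\subsection{Upper bound for hitting probabilities}

Fix $B$ so large that
\begin{equation}\label{choice_B}
\sum_{w\in V_0\setminus\{y\}}(2+\rho(w,y))^{3/2-B}\le\tfrac12\qquad\text{for all }y\in V_0.
\end{equation}
For a process started from $x\in V_0$ and for $K\ge0$, define
\[
\mathcal{G}_K:=\big\{\mu\tau(w)\ge\theta\rho(x,w)-K-B\log(2+\rho(x,w))\text{ for all }w\in V_0\big\}.
\]

\begin{Proposition}\label{upper}
For all $x,y\in V_0$, $K\ge0$ and $b\in\mathbb{R}$ we have $P^x(\mathcal{G}_K^c)\le C\e^{-K}$ and
\begin{equation}\label{upper_point}
P^x\big(\mathcal{G}_K,\ \mu\tau(y)\le\theta\rho(x,y)+b\big)\le C(1+K)(1+\rho(x,y))^{-3/2}\e^b.
\end{equation}
Moreover, put $\eta:=\beta/\mu\in(0,1)$. Then for all $w\in\G$, $A\subseteq V_0$ and real numbers $(t_y)_{y\in A}$,
\begin{equation}\label{upper_set}
P^w\big(\tau(y)\le t_y\text{ for some }y\in A\big)\le C\Big(\sum_{y\in A}(1+\rho(w,y))^{-3/2}\e^{\mu t_y-\theta\rho(w,y)}\Big)^\eta.
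\end{equation}
\end{Proposition}

\begin{proof}
Write $r=\rho(x,y)$ and $T=T_y$. Since $\beta T=\mu T-\lambda_*T$, Lemma \ref{many_to_one} and Proposition \ref{green} give
\begin{equation}\label{chernoff}
P^x(\mu\tau(y)\le\theta r+b)\le\e^{\theta r+b}\,\bE^x\e^{-\lambda_*T}\le C\e^b.
\end{equation}
A union bound and \eqref{choice_B} show that $P^x(\mathcal{G}_K^c)\le C\e^{-K}$.

\underline{Proof of \eqref{upper_point}:} Let $\mathcal{E}_K$ be the event that $T<\infty$ and that, whenever $t\le T$ and $X_t\in V_0$,
\begin{equation}\label{barriers}
\begin{aligned}
\mu t&\ge\theta\rho(x,X_t)-K-B\log(2+\rho(x,X_t)),\\
\mu(T-t)&\le\theta\rho(X_t,y)+B\log(2+\rho(X_t,y)).
\end{aligned}
\end{equation}
Proposition \ref{path_ballot} below shows that, for any interval $I$ of length one,
\begin{equation}\label{path_bound}
\bE^x\big[\e^{-\lambda_*T};\,\mathcal{E}_K,\ \mu T\in I\big]\le C(1+K)(1+r)^{-3/2}\e^{-\theta r}.
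\end{equation}
Sum this over unit intervals below $\theta r+b$. By Lemma \ref{many_to_one}, the expected number of lines in $\mathcal{E}_K\cap\{\mu T\le\theta r+b\}$ is at most $C(1+K)(1+r)^{-3/2}\e^b$.

Denote the left side of \eqref{upper_point} by $\pi(y,b)$. On that event, the first line to reach $y$ satisfies the first condition in \eqref{barriers}. If it violates the second at a vertex $w$, then $w\ne y$. Since $r-\rho(w,y)\le\rho(x,w)$, we then have
\[
\mu\tau(w)\le\theta\rho(x,w)+b-B\log(2+\rho(w,y)).
\]
Consequently
\[
\pi(y,b)\le C(1+K)(1+r)^{-3/2}\e^b+\sum_{w\ne y}\pi\big(w,b-B\log(2+\rho(w,y))\big).
\]
For $R\ge1$ put $\psi(w)=\min(1+\rho(x,w),R)^{3/2}$ and $\Pi=\sup_{y,b}\psi(y)\e^{-b}\pi(y,b)$. This supremum is finite by \eqref{chernoff}. As $\psi(y)\le\psi(w)(1+\rho(w,y))^{3/2}$, the last display and \eqref{choice_B} yield $\Pi\le C(1+K)+\Pi/2$. Rearrange and let $R\to\infty$.

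\underline{Proof of \eqref{upper_set}:} Call the sum $\Lambda$; we may assume that $0<\Lambda<1$. If $w\in V_0$, the choice $K=\log(1/\Lambda)$ bounds the probability by $C\Lambda(1+\log(1/\Lambda))\le C\Lambda^\eta$. For general $w$, stop every line at its first visit to $V_0$, at time $T'$ say. It is then within distance $1$ of $w$. By Lemma \ref{many_to_one} and the case already proved, the probability is at most $C\,\bE^w[\e^{\beta T'}(\e^{-\mu T'}\Lambda)^\eta]=C\Lambda^\eta$.
\end{proof}

\begin{Proposition}\label{path_ballot}
Inequality \eqref{path_bound} holds for all $x,y\in V_0$, $K\ge0$ and intervals $I$ of length one.
\end{Proposition}

\begin{proof}
By Proposition \ref{green} we may assume that $r\ge16$. Choose $n$ with $2^n\le r/8<2^{n+1}$. When $X$ first reaches distance $r/2$ from $x$, it is in an $n$-cell that does not contain $y$. So before $T$ it visits some $p\in V_n$ with $|\rho(x,p)-r/2|\le r/8$. There are at most $C$ such points $p$, and for each of them $\rho(p,x)$ and $\rho(p,y)$ lie in $[3r/8,2^{8n}]$.

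We keep the conditions \eqref{barriers} only at the ends of $0$-steps. By (B2), a given path of $i$ such steps has probability $(2d)^{-i}$ and carries i.i.d.\ durations. This description is invariant under reversal of the path. Cut the path at a visit to $p$ and reverse the first part. We obtain a route $\omega'$ from $p$ to $x$ and a route $\omega''$ from $p$ to $y$. For an upper bound we sum over all $p,\omega',\omega''$, and we drop the requirement that $y$ be visited only once.

Fix $p,\omega',\omega''$, and put $L=L(\omega')+L(\omega'')$ and $\chi=L-r$. List the steps of both routes in their order from $x$ to $y$. They divide $[0,L]$ into blocks of lengths $2^{k_i}$, and their durations have the joint sub-probability law $\bigotimes_i\nu_{k_i}$. By \eqref{domination} this is dominated by the law of the increments of $S$ over the blocks. So the contribution of $p,\omega',\omega''$ to \eqref{path_bound} is at most $\e^{-\theta L}$ times the $Q$-probability that $S$ satisfies the corresponding conditions.

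The vertex $w$ that corresponds to an endpoint $j$ of a block satisfies $j-\chi\le\rho(x,w)\le j$ and $\rho(w,y)\le L-j$. At such $j$ the conditions therefore imply
\[
\xi_j\ge-K-\theta\chi-B\log(2+j),\qquad\xi_L-\xi_j\le B\log(2+L-j).
\]
A block of $\omega'$ at distance $i$ from $0$ has length at most $2(1+i)^{1/8}$, by the definition of a route. The same holds for a block of $\omega''$ at distance $i$ from $L$. Using \eqref{down} inside the blocks, we find that for all integers $j\le r/4$,
\[
\xi_j\ge-K-\theta\chi-C-j^{1/5},\qquad\xi_L-\xi_{L-j}\le C+j^{1/5}.
\]
Also $\xi_L\in I-\theta L$. By \eqref{ballot_upper} the contribution is at most
\[
C(1+K)(1+\chi)\,r^{-3/2}\e^{-\theta r-\theta\chi}\le C(1+K)\,r^{-3/2}\e^{-\theta r}\e^{-\theta_0\chi},
\]
where we used \eqref{large_beta}. Finally $\chi\ge(L(\omega')-\rho(p,x))+(L(\omega'')-\rho(p,y))$. So the sum of $\e^{-\theta_0\chi}$ over $p,\omega',\omega''$ is bounded, by Proposition \ref{routes}.
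\end{proof}

\subsection{Lower bound for hitting probabilities}

Take $x\in V_0$, a finite set $A\subseteq V_0$ and real numbers $(b_y)_{y\in A}$. For $w\in V_0$ define
\[
\chi(w,y):=\rho(x,w)+\rho(w,y)-\rho(x,y)\ge0,\qquad\Psi(w):=\sum_{y\in A}(1+\rho(w,y))^{-3/2}\e^{b_y-\theta\chi(w,y)}.
\]
Thus $\Psi(w)$ measures the targets that remain accessible to a path through $w$. The triangle inequality gives
\begin{equation}\label{psi_crude}
\Psi(w)\le\sum_{y\in A}(1+\rho(w,y))^{-3/2}\e^{b_y}\le(1+\rho(x,w))^{3/2}\Psi(x).
\end{equation}

\begin{Proposition}\label{lower}
For each $C_1$ there are constants $r_0$, $J$ and $c>0$ with the following property. Suppose that $\Psi(x)\le1$. Suppose also that each $y\in A$ satisfies $r:=\rho(x,y)\ge r_0$ and $|b_y|\le C_1\log r$, and that some geodesic $x=y_0,y_1,\dots,y_r=y$ in $V_0$ satisfies
\begin{equation}\label{cluster}
\Psi(y_j)\le C_1\e^{b_y}(2+r-j)^{C_1}\qquad\text{for }r/2<j\le r.
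\end{equation}
Then
\[
P^x\big(\mu\tau(y)\le\theta\rho(x,y)+b_y+J\text{ for some }y\in A\big)\ge c\,\Psi(x).
\]
\end{Proposition}

\begin{proof}
We count lines that follow one of the geodesics and keep away from a barrier, as in \cite{AS10,AS14}. Fix $y\in A$, and write $b=b_y$ and $\kappa(j)=\min(j,r-j)$.

\underline{Choice of blocks:} Identify the geodesic with $[0,r]$. Call a $k$-edge $[j,j']$ contained in it, with $k\ge0$, \emph{admissible} if $2^k\le(1+\min(j,r-j'))^{1/8}$. All $0$-edges are admissible, and any two edges are nested or have disjoint interiors. So the maximal admissible edges partition $[0,r]$. We call them blocks, denote their levels by $k_i$, and call their endpoints checkpoints.

Suppose that a block of length $\ell$ is at distance $j\ge2\ell$ from $\{0,r\}$. Then it lies in an edge of length $2\ell$ contained in the geodesic. That edge is not admissible, so $j\le C\ell^8$. Hence there are at most $C\ell^8$ blocks of length $\ell$, and for each fixed $\lambda>0$
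\begin{equation}\label{summable}
\sum_i\varepsilon_{k_i}(\lambda)\le C.
\end{equation}
Let $\mathcal{C}(J)$ be the set of real sequences $(x_j)$, indexed by the checkpoints, such that
\[
x_j\ge b\1_{\{j>r/2\}}+\kappa(j)^{1/7}-J\ \text{ for all }j,\qquad x_r\le b+J.
\]
A path is \emph{good for $y$} if its successive steps of levels $k_1,k_2,\dots$ end at the successive checkpoints, at times $T_j$ such that $(\mu T_j-\theta j)_j\in\mathcal{C}(J)$. We stop it at $T:=T_r$.

\underline{First moment:} We claim that, for $J$ and $r_0$ large enough,
\begin{equation}\label{first_moment}
\bE^x\big[\e^{\beta T};\text{ good for }y\big]\ge c\,r^{-3/2}\e^b.
\end{equation}
By \eqref{decomposition} we may write the increment of $S$ over the $i$th block as a sum of independent copies of $W_{k_i}$ and $R_{k_i}$. These stay independent under $Q$. Let $\zeta_j$ be defined as $\xi_j$ but with the $R$-terms removed, and let $D$ be the sum of all the $R$-terms. Then $D$ is independent of $\zeta$, and $0\le\xi_j-\zeta_j\le\mu D$ at every checkpoint. By \eqref{z_eps} and \eqref{summable},
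\[
Q(D=0)=\prod_i\frac{z_{k_i}}{\varepsilon_{k_i}}\ge c,\qquad E_Q\e^{\lambda_*D/2}\le\prod_i\big(1+4d^2\varepsilon_{k_i}(\lambda_*/2)\big)\le C.
\]
For every $J'\ge0$, \eqref{down} and \eqref{ballot_upper} with $m=r/4$ give
\[
Q(\zeta\in\mathcal{C}(J'))\le\frac{Q(\xi\in\mathcal{C}(J'))}{Q(D=0)}\le C(1+J')^3r^{-3/2}.
\]
Now $\xi\in\mathcal{C}(J_0)$ implies $\zeta\in\mathcal{C}(J_0+\mu D)$. So by \eqref{ballot_lower},
\[
cr^{-3/2}\le Q(\zeta\in\mathcal{C}(J))+Cr^{-3/2}E_Q\big[(1+D)^3;\,J_0+\mu D>J\big].
\]
For $J$ large the last term is at most half of the left side. Under $Q$ the $i$th $W$-term has law $\e^{-\lambda_*t}\nu_{k_i}(\mathrm{d}t)/z_{k_i}$, and therefore
\[
\bE^x\big[\e^{-\lambda_*T};\text{ good for }y\big]=Q(\zeta\in\mathcal{C}(J))\prod_iz_{k_i}\ge c\,r^{-3/2}\e^{-\theta r}.
\]
Good paths have $|\mu T-\theta r-b|\le J$, and \eqref{first_moment} follows.

\underline{Isolated lines:} For $y'\in A$ define the deadline $t_{y'}:=(\theta\rho(x,y')+b_{y'}+J)/\mu$, and put
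\[
\Lambda(t,w):=\sum_{y'\in A}(1+\rho(w,y'))^{-3/2}\e^{\mu(t_{y'}-t)-\theta\rho(w,y')}.
\]
Call a subtree \emph{successful} if it visits some $y'\in A$ by time $t_{y'}$. By \eqref{upper_set}, a subtree born at $(t,w)$ is successful with probability $\pi(t,w)\le C\Lambda(t,w)^\eta$.

Consider a path that is good for $y$, and a time $t$ during its step from the checkpoint $j$. Then $\rho(X_t,y_j)\le\ell:=(1+\kappa(j))^{1/8}$, so
\begin{equation}\label{repulsion}
\Lambda(t,X_t)\le\e^{(\theta+3/2)\ell}\,\e^{J+\theta j-\mu t}\,\Psi(y_j)\le C\e^{-\kappa(j)^{1/7}/2}\,\e^{-\mu(t-T_j)}.
\end{equation}
The second inequality uses the definition of $\mathcal{C}(J)$, together with \eqref{psi_crude} if $j\le r/2$ and \eqref{cluster} if $j>r/2$. Integrating over each step and summing over $j$ gives $\int_0^T\pi(t,X_t)\,\mathrm{d}t\le C$.

Let $Y$ be the number of pairs formed by a target $y\in A$ and a line which is good for $y$ and from which no successful subtree branches off. Lemma \ref{many_to_one} and \eqref{first_moment} give $E^xY\ge c\,\Psi(x)$.

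It remains to show that $Y\le C$, since then $P^x(Y\ge1)\ge c\,\Psi(x)$. Two counted lines cannot separate before the shorter one ends, because each would then belong to a successful subtree of the other. So all counted lines are initial pieces of a single one, which is good for $y$ say, and each target is counted at most once. Whenever this line is at a target $y'$ at a time $t\le t_{y'}$, we have $\Lambda(t,X_t)\ge1$. By \eqref{repulsion} this forces $\kappa(j)\le C$, so $y'$ is within a bounded distance of $x$ or of $y$. Hence $Y\le C$.
\end{proof}

We record two special cases. In both, distances below $r_0$ are covered by (B2). Taking $A=\{y\}$ and $b_y=\frac32\log(1+\rho(x,y))$ gives
\begin{equation}\label{lower_point}
P^x\big(\mu\tau(y)\le\theta\rho(x,y)+\tfrac32\log(1+\rho(x,y))+C\big)\ge c,\qquad x,y\in V_0.
\end{equation}
Next take $x=0$, $A=O_r$ and $b_y=\frac32\log(1+r)-\log|O_r|$, so that $\Psi(0)=1$. Here $\chi(y_j,y')=\rho(y_j,y')-(r-j)\ge0$, so \eqref{cluster} follows from the polynomial growth of balls. Thus
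\begin{equation}\label{lower_sphere}
P\big(\mu\tau(O_r)\le a(r)+C\big)\ge c,\qquad r\in\mathbb{N}.
\end{equation}

\subsection{Proof of \eqref{main_tau}, \eqref{main_M} and \eqref{main_kpp}}

We first raise the probabilities in \eqref{lower_point} and \eqref{lower_sphere} close to one, by treating the particles alive at an early time as independent trials. This device goes back at least to \cite{McD95}. Let $\mathcal{H}(A,t)$ be the event that there is a $y\in A$ such that $\tau(y)\le t$ and, at every time from $t$ onwards, some particle is within distance $2$ of $y$.

\begin{Proposition}\label{amplify}
Fix $c_0>0$. Let $x\in V_0$, and let $A\subseteq V_0$ be finite with $P^x(\tau(A)\le t_0)\ge c_0$. Start the process at any point $w$ with $\rho(w,x)\le1$, and for $s\ge1$ let
\[
\mathcal{A}_s:=\big\{|N_s|\ge\e^{\beta s/2},\ \rho(x,X^u_s)\le2vs+3\text{ for all }u\in N_s\big\}.
\]
Then $P^w(\mathcal{A}_s^c)\le C\e^{-cs}$. Given $\mathcal{F}_s$, on $\mathcal{A}_s$, the descendants of each $u\in N_s$ independently realise $\mathcal{H}(A,t_0+Cs)$ with probability at least $c$. In particular,
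\begin{equation}\label{amplified}
P^w\big(\mathcal{A}_s\setminus\mathcal{H}(A,t_0+Cs)\big)\le\exp\big(-c\,\e^{\beta s/2}\big),\qquad P^w\big(\mathcal{H}(A,t_0+Cs)^c\big)\le C\e^{-cs}.
\end{equation}
\end{Proposition}

\begin{proof}
The variable $|N_s|$ is geometric with mean $\e^{\beta s}$, so it is below $\e^{\beta s/2}$ with probability at most $\e^{-\beta s/2}$. A particle farther than $2vs+3$ from $x$ has visited a vertex at distance at least $2vs$ from $x$. By \eqref{upper_set} this happens before time $s$ with probability at most $C\e^{-cs}$.

Next, start a process from $y\in V_0$, and consider the lines that are back at $y$ after each of the first $n$ pairs of $0$-steps. Their numbers, for $n\ge0$, form a Galton--Watson process. Its mean is $\frac1{2d}(\bE\e^{\beta W})^2\ge\frac1{2d}\e^{2\beta}>1$, so it survives with positive probability. Only finitely many $0$-steps are completed in finite time. On survival there is therefore always a particle within distance $2$ of $y$.

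On $\mathcal{A}_s$, each $u\in N_s$ has, with probability at least $c$, a descendant that visits $x$ by time $Cs$. This follows from (B3) and \eqref{lower_point}. From there $A$ is reached within a further time $t_0$ with probability at least $c_0$. We then apply the previous paragraph at the point reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tight}]
Let $r$ be an integer. By \eqref{exits}, \eqref{upper_set} and $|O_r|=2d^{s_2(r)}$,
\[
P\big(\mu\tau_r\le a(r)-h\big)\le C\e^{-\eta h}.
\]
By \eqref{lower_sphere} and \eqref{amplified},
\begin{equation}\label{late}
P\Big(\mathcal{H}\big(O_r,(a(r)+h)/\mu\big)^c\Big)\le C\e^{-ch}.
\end{equation}
This proves \eqref{main_tau} for integers. For real $r$ we have $a(r)=a(\lfloor r\rfloor)+O(1)$ and $\tau_r\ge\tau_{\lfloor r\rfloor}$. The difference $\tau_r-\tau_{\lfloor r\rfloor}$ is at most the time that a process started in $O_{\lfloor r\rfloor}$ needs to reach a neighbouring vertex at distance $\lfloor r\rfloor+1$ from $0$. This time has an exponential tail by \eqref{lower_point} and \eqref{amplified}, and \eqref{main_tau} follows.

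For \eqref{main_M} we may assume that $h$ is large. By \eqref{monotone}, $a(m_t+h)\ge\mu t+\frac\theta2h-C$. Hence
\[
P(M_t>m_t+h)\le P(\tau_{m_t+h}\le t)\le C\e^{-ch}.
\]
For the other direction put $r=\lfloor m_t-h\rfloor$. If $r\ge1$, then $a(r)\le\mu t-\frac\theta2h+C$, and \eqref{late} shows that $P(M_t<r-2)\le C\e^{-ch}$. If $r<1$, then trivially $M_t\ge r-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_kpp}]
Choose $n\ge0$ such that the two $n$-cells at $0$ contain the support of $U_0$, and let $A$ be the set of their corners. If $x$ lies outside these cells, then \eqref{upper_set} gives $U(t,x)\le P^x(\tau(A)\le t)\le C\e^{\eta h}$. If $x$ lies inside them, then $h\ge-C$ and the first bound in \eqref{main_kpp} is trivial.

Now let $h$ be large. Apply Proposition \ref{amplify} with $A=\{0\}$, using \eqref{lower_point} at a vertex within distance $1$ of $x$. Take $s$ to be a small multiple of $h$, so that $t_0+Cs\le t-1$. On $\mathcal{A}_s$, each $u\in N_s$ has, with probability at least $c$, a descendant within distance $2$ of $0$ at time $t-1$. By (B1), $\inf_{|w|\le2}\bE^wU_0(X_1)>0$. So the product of $1-U_0$ over the descendants of $u$ at time $t$ has conditional mean at most $1-c$. Therefore
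\[
1-U(t,x)\le P^x(\mathcal{A}_s^c)+\exp\big(-c\,\e^{\beta s/2}\big)\le C\e^{-ch}.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{main_test} and \eqref{main_limsup}}

The integral in \eqref{main_test} converges exactly when $\sum_n\e^{-f(2^n)}$ does.

\begin{Proposition}\label{convergent}
If $\sum_n\e^{-f(2^n)}<\infty$, then the upper limit in \eqref{main_test} is $-\infty$ almost surely.
\end{Proposition}

\begin{proof}
Fix $h$ and $K$, and put $b_y=h-(d_f-\frac32)\log|y|-f(|y|)$ for $y\in V_0\setminus\{0\}$. There are at most $C2^{nd_f}$ vertices with $2^n\le|y|<2^{n+1}$, so the bounds \eqref{upper_point} are summable in $y$. On $\mathcal{G}_K$, therefore, almost surely only finitely many $y$ satisfy $\mu\tau(y)\le\theta|y|+b_y$. By \eqref{exits} and $\tau_r\ge\tau_{\lfloor r\rfloor}$, the upper limit is then at most $\theta-h$. Let $h,K\to\infty$.
\end{proof}

For the converse we must use targets at many different distances. A particle that reaches one of them early then helps with all those lying beyond it, which may violate \eqref{cluster}. We avoid this by choosing targets that sit in dead ends at many scales.

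Let $y=\sum_l2^le_{i_l}$ be as in \eqref{address}, and let $\Delta_l(y):=2^lF+\sum_{m\ge l}2^me_{i_m}$. This is an $l$-cell containing $y$. We say that $l$ is a \emph{closing level} for $y$ if $(i_l,i_{l+1})=(1,2)$. Below, $\chi$ and $\Psi$ are defined with $x=0$.

\begin{Lemma}\label{closing}
Let $l$ be a closing level for $y$. If $w\in\Delta_l(y)\cap V_0$, $y'\in V_0$ and $\rho(w,y')>2^{l+1}$, then $\chi(w,y')\ge2^l$.
\end{Lemma}

\begin{proof}
We check that no corner $p$ of $\Delta_l(y)$ is the top of the other $l$-cell containing $p$. This is clear for the top of $\Delta_l(y)$, since different digit sequences give different tops. For $j\ge2$, the corner in direction $e_j$ is the corner in direction $e_1$ of the cell with $(i_l,i_{l+1})=(j,2)$. The corner in direction $e_1$ is the corner in direction $e_2$ of the cell with $(i_l,i_{l+1})=(2,1)$.

A geodesic from $w$ to $y'$ leaves $\Delta_l(y)$ at a corner $p$, with more than $2^l$ still to travel. It then follows an $l$-edge of the other cell to a corner $p'$, and $|p'|\le|p|$ by the above. Hence $|y'|\le|w|+\rho(w,y')-2^l$.
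\end{proof}

\begin{Proposition}\label{divergent}
If $\sum_n\e^{-f(2^n)}=\infty$, then the upper limit in \eqref{main_test} is $+\infty$ almost surely.
\end{Proposition}

\begin{proof}
Choose $g_n\ge0$ with $g_n-f(2^{n+1})\to\infty$ and $\sum_n\e^{-g_n}=\infty$. There is a set $\mathcal{N}$ of integers, all of one parity, such that $g_n\le n$ on $\mathcal{N}$ and $\sum_{n\in\mathcal{N}}\e^{-g_n}=\infty$.

Let $A_n$ consist of the points $y=\sum_{l=0}^n2^le_{i_l}$ with $i_n\ne0$ that have a closing level in $[m,2m]$ for every integer $m\in[m_0,\frac n2-1]$. For a given $m$, the proportion of digit sequences that fail this condition is at most $(1-(d+1)^{-2})^{m/2}$. We fix $m_0$ so large that at least half of the $d(d+1)^n$ sequences remain. For $y\in A_n$ put
\[
b_y:=-\big(d_f-\tfrac32\big)n\log2-g_n.
\]
Then $|b_y|\le Cn$ for $n\in\mathcal{N}$, and $A_n$ contributes between $c\,\e^{-g_n}$ and $C\e^{-g_n}$ to $\Psi(0)$. Since $g_n\to\infty$, for every large $n_0$ there is a finite union $A$ of sets $A_n$, with $n\in\mathcal{N}$ and $n\ge n_0$, for which $\frac12\le\Psi(0)\le1$.

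\underline{Proof of \eqref{cluster}:} Let $y\in A_n\subseteq A$, and take the geodesic from $0$ to $y$ that passes through the tops of the cells $\Delta_l(y)$. Let $w$ be its point at distance $k$ from $y$. If $k>2^{n/10}$, then \eqref{psi_crude} already gives $\Psi(w)\le C2^{3n/2}\le C\e^{b_y}k^C$.

Suppose that $k\le2^{n/10}$. There is a closing level $l'\ge m_0$ with $k\le2^{l'}\le C(2+k)^2$. Since $i_{l'}\ne0$, the point $w$ lies in $\Delta_l(y)$ for all $l>l'$. Put $R_0=2^{2l'+4}\le C(2+k)^4$, and note that $R_0\le2^{n-2}$ when $n_0$ is large.

Let $y'$ satisfy $\rho(w,y')\ge R_0$. Put $R=\min(\rho(w,y'),2^{n-1})$ and $m=\lfloor\frac12\log_2R\rfloor-1$. Then $l'<m\le\frac n2-1$, so there is a closing level $l\in[m,2m]$. It satisfies $2^{l+1}<\rho(w,y')$, and Lemma \ref{closing} gives
\begin{equation}\label{excess}
\chi(w,y')\ge2^m\ge\tfrac14\sqrt R.
\end{equation}
For $y'\in A_n$ we have $b_{y'}=b_y$ and $R\ge\rho(w,y')/8$. So $A_n$ contributes at most $C\e^{b_y}R_0^{d_f}$ to $\Psi(w)$. By the parity condition, every other $y'\in A$ satisfies $\rho(w,y')\ge2^{n-2}$. By \eqref{excess} and \eqref{psi_crude}, these points contribute at most $C2^{3n/2}\exp(-c2^{n/2})\le\e^{b_y}$. Thus \eqref{cluster} holds with a constant $C_1$ that does not depend on $n_0$.

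\underline{Conclusion:} Apply Proposition \ref{lower} and let $n_0\to\infty$. With probability at least $c$, there are infinitely many $n$ for which some $y\in A_n$ satisfies $\mu\tau(y)\le\theta|y|+b_y+J$. For $r=|y|\in[2^n,2^{n+1})$ we have $\tau_r\le\tau(y)$ by \eqref{exits}, and so
\[
\theta r-\mu\tau_r-\big(d_f-\tfrac32\big)\log r-f(r)\ge g_n-f(2^{n+1})-C\to\infty.
\]
So the event $\mathcal{D}$ that the upper limit is $+\infty$ has probability at least $c$.

If $\mathcal{D}$ occurs for a subtree started from $0$ at any finite time, then it occurs for the whole process. By \eqref{amplified}, after any time $s$ some particle almost surely visits $0$. Hence $P(\mathcal{D}\,|\,\mathcal{F}_s)\ge c$ for all $s$, and L\'evy's zero-one law gives $P(\mathcal{D})=1$.
\end{proof}

This proves \eqref{main_test}. To deduce \eqref{main_limsup}, first take $f(r)=\epsilon\log r$. Almost surely, for all large $r$,
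\[
\mu\tau_r\ge\theta r-\big(d_f-\tfrac32+\epsilon\big)\log r.
\]
Apply this with $r=M_t-1$, for which $\tau_r\le t$. It shows that the upper limit in \eqref{main_limsup} is at most $(d_f-\frac32+\epsilon)/\theta$. Next take $f=0$. There are arbitrarily large $r$ for which $t=\tau_r$ satisfies $\mu t\le\theta r-(d_f-\frac32)\log r$. At these times $M_t=r\ge vt$, and hence $\theta(M_t-vt)\ge(d_f-\frac32)\log(vt)$. Since $\tau_r\to\infty$, this gives the matching lower bound.

\subsection{Proof of \eqref{main_liminf}}

\begin{Proposition}\label{lower_envelope}
Almost surely, $M_t\ge m_t-C\log\log t$ for all large $t$.
\end{Proposition}

\begin{proof}
We apply the Borel--Cantelli lemma after intersecting with good events for the early population, as in \cite[Subsection 3.3]{Bo20}. By Proposition \ref{amplify}, almost surely $\mathcal{A}_s$ occurs for all large integers $s$. For a large integer $r$ take $s=\lceil\frac4\beta\log\log r\rceil$. By \eqref{lower_sphere} and \eqref{amplified},
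\[
P\Big(\mathcal{A}_s\setminus\mathcal{H}\big(O_r,a(r)/\mu+C\log\log r\big)\Big)\le\exp\big(-c(\log r)^2\big),
\]
which is summable in $r$. So almost surely, for all large $r$, we have $M_t\ge r-2$ whenever $t\ge a(r)/\mu+C\log\log r$. By \eqref{monotone} and $m_t=O(t)$, this condition is met by $r=\lfloor m_t-C'\log\log t\rfloor$ if $C'$ and $t$ are large.
\end{proof}

Since $a(r)\le\theta r+\frac32\log r$, we have $m_t\ge vt-\frac3{2\theta}\log t-C$ for large $t$. So the lower limit in \eqref{main_liminf} is at least $-\frac3{2\theta}$.

For the reverse inequality take $t_n=a(2^n)/\mu$. Since $s_2(2^n)=1$, \eqref{monotone} gives
\[
m_{t_n}=2^n+O(1)=vt_n-\frac3{2\theta}\log t_n+O(1).
\]
By \eqref{main_M} and the Borel--Cantelli lemma, $M_{t_n}-m_{t_n}=O(\log n)=o(\log t_n)$ almost surely. This proves \eqref{main_liminf} and completes the proof of Theorem \ref{thm_as}.

\end{document}
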